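\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cbs}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}[2]{\|#1-#2\|}
\newcommand{\ropt}{r_{opt}}

\title{Improved Bounds for Clustering with Disk Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the clustering with neighborhoods problem for disks, the input is a set of $n$ disjoint disks in the plane, and one seeks $k$ centers minimizing the largest distance from a disk to its closest center. Huang, Klimenko, and Raichel gave an $O(n^3\log n)$ time algorithm with approximation factor $5+2\sqrt3\approx 8.46$, and proved that factors below roughly $6.99$ are $\mathsf{NP}$-hard to achieve, even for unit disks. We give an $O(n^2\log n)$ time algorithm whose factor is $5+2\sqrt2\approx 7.83$ for disks of arbitrary radii, and $4+2\sqrt3\approx 7.46$ for unit disks. Both factors are achieved in polynomial time for balls in any dimension. The algorithm builds two matching instances, each of which may use too many centers, but whose average does not. We also show that the known lower bound is not the true threshold for disks of arbitrary radii, by raising it to $1+(2+\sqrt3)(\sqrt{193}-1)/8\approx 7.01$.
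\end{abstract}

\section{Introduction}

The $k$-center problem asks for $k$ balls of the smallest possible common radius whose union contains a given set of $n$ points. In any metric space this radius can be approximated within a factor of $2$, either by the farthest point traversal of Gonzalez \cite{g85} or by the threshold method of Hochbaum and Shmoys \cite{hs85}. In the plane, Feder and Greene \cite{fg88} showed that factors below roughly $1.82$ are $\mathsf{NP}$-hard to achieve.

Huang, Klimenko, and Raichel \cite{hkr21} introduced \emph{clustering with neighborhoods}, in which the points are replaced by disjoint convex objects, and each object only has to be touched by one of the $k$ balls. They proved that for line segments no constant factor approximation of the radius exists unless $\mathsf{P=NP}$. Their main result is that disks behave differently: there is a $(5+2\sqrt3)$-approximation running in $O(n^3\log n)$ time. They also proved that, already for unit disks, it is $\mathsf{NP}$-hard to achieve any factor below $\frac{\sqrt{13}-\sqrt3}{2-\sqrt3}\approx 6.992$. In this paper we narrow the gap between these two bounds from both sides.

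\paragraph*{Related Work}
We are not aware of any improvement on the bounds of \cite{hkr21}, even for unit disks. Given a guess $r$ for the optimal radius, their algorithm removes disks of radius below $(3+2\sqrt3)r$ greedily, in the style of \cite{hs85}. No ball of radius $r$ meets three of the disks that remain, so what is left is an edge cover problem. An appendix of \cite{hkr21} sketches a $(5+2\sqrt3+\eps)$-approximation in higher dimensions.

The same pattern of greedy filtering followed by edge cover was used earlier by Nagarajan, Schieber, and Shachnai \cite{nss20} in their $(1+\sqrt3)$-approximation for Euclidean $k$-supplier, which has since been extended to priorities and outliers \cite{asw21,lnw21}. Ahn \textit{et al.} \cite{ahn13} studied piercing disks with $k=2$ balls. Hossain and Raichel \cite{hr25} considered clustering problems in which the objects are point sets and all points of a set must be served by one center.

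\paragraph*{Our Contribution}
Our main result, proved in Section~\ref{sec:approx}, is an $O(n^2\log n)$ time $(5+2\sqrt2)$-approximation for disjoint disks of arbitrary radii. For unit disks the same algorithm is a $(4+2\sqrt3)$-approximation. The analysis does not use planarity, so both factors hold in polynomial time for balls in $\RR^d$, with $d$ part of the input.

The threshold $(3+2\sqrt3)r$ of \cite{hkr21} is the smallest at which a center cannot serve three disks. We keep their greedy step but lower the threshold, and so must deal with such triples. We show that in every triple, a center responsible for either of the two smaller disks can serve the rest of the triple at no cost, while still being matched to any one neighbor. This fails if two disks that both carry such extra duties are matched to each other. We therefore assign the duties in two complementary ways. A pair of disks that costs an extra center under one assignment is served for free under the other, so one of the two assignments needs at most $k$ centers.

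It is natural to ask whether the lower bound of \cite{hkr21} can be matched. In Section~\ref{sec:hard} we show that for arbitrary radii it cannot unless $\mathsf{P=NP}$, as a modification of their reduction gives hardness up to roughly $7.014$. We do not determine the exact threshold. The bounds now stand as follows.

\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{Hardness} & \multicolumn{2}{c}{Approximation}\\
 & \cite{hkr21} & here & \cite{hkr21} & here\\ \hline
Arbitrary radii & $6.992$ & $\mathbf{7.014}$ & $8.464$ & $\mathbf{7.828}$\\
Unit disks & $6.992$ & -- & $8.464$ & $\mathbf{7.464}$
\end{tabular}
\end{center}

\section{Preliminaries}

We write $\|x\|$ for the Euclidean norm, and $\dist{X}{Y}$ for the smallest distance between a point of $X$ and a point of $Y$, where $X$ and $Y$ are compact sets or single points. All balls are closed, and a ball $C$ has center $c_C$ and radius $\rho_C\ge 0$. Thus disjoint balls satisfy $\dist{C}{D}=\dist{c_C}{c_D}-\rho_C-\rho_D>0$. A point $s$ \emph{$r$-covers} $C$ if $\dist{s}{C}\le r$. Two balls can be $r$-covered by one point if and only if their distance is at most $2r$. Running times are stated in the real RAM model.

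\begin{problem}[Clustering with Neighborhoods, for balls]\label{prob:main}
The input is a set $\cbs$ of $n$ pairwise disjoint balls in $\RR^d$ and an integer $k\ge1$. Find a set $S\subset\RR^d$ of at most $k$ centers minimizing $\max_{C\in\cbs}\dist{C}{S}$.
\end{problem}

This maximum is the \emph{radius} of $S$, and its smallest possible value is denoted $\ropt$. We assume $k<n$, since otherwise the problem is trivial, and hence $\ropt>0$. Following \cite{hkr21}, an \emph{$\alpha$-radius-approximation} is a polynomial time algorithm which outputs at most $k$ centers with radius at most $\alpha\ropt$.

\section{Radius Approximation Hardness}\label{sec:hard}

We reduce from vertex cover in planar graphs of maximum degree three, which is $\mathsf{NP}$-complete \cite{gj77}. The plan is that of \cite{hkr21}, which in turn adapts \cite{fg88}: each edge becomes a chain with an odd number of disks, and the chains meeting at a vertex end in mutually tangent disks. The new ingredient is to make the second disk of each chain smaller than the first, which moves it away from the other chains. Set
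\[
R=4+2\sqrt3,\qquad \gamma=\frac{\sqrt{193}-1}{16}\,R,\qquad \beta=\gamma+1\approx 7.0144,
\]
and note that $8\gamma^2+R\gamma=6R^2$.

\begin{theorem}\label{thm:hard}
Unless $\mathsf{P=NP}$, Problem~\ref{prob:main} for disjoint disks in the plane has no $\alpha$-radius-approximation for any constant $\alpha<\beta=1+(2+\sqrt3)(\sqrt{193}-1)/8$.
\end{theorem}

\begin{proof}
Let $G=(V,E),k$ be an instance of vertex cover, where $G$ is planar with maximum degree three. In polynomial time we can draw $G$ on an integer grid of polynomial size, with the edges running along grid lines without crossings \cite{tt89}. At each vertex some axis direction is unused; think of it as pointing down. If an edge leaves the vertex to the left or right, replace its initial piece of length $1/4$ by the two legs of the isosceles triangle with base angles $\pi/6$ lying below that piece. Each edge is now a polygonal path. Segments meeting at a vertex form an angle of $2\pi/3$, and segments meeting at a bend of a path form an angle of at least $\pi/2$. The lengths of the segments, and the distances between segments with no common endpoint, are bounded below by an absolute constant. Scale the drawing so that they are all at least $2000$.

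We now center disks on the paths. For each vertex $v$ and each segment ending at $v$, place an \emph{end disk} of radius $R-1$ with center at distance $R$ from $v$, and a \emph{buffer disk} of radius $\gamma-1$ with center at distance $2R+\gamma$ from $v$. These two disks are at distance $2$. As $\sqrt3R=2(R-1)$, the end disks at $v$ are mutually tangent; we remove these tangencies at the end of the proof. At each bend place a disk of radius $20$. This leaves an empty stretch of length $L\ge1900$ in the middle of each segment. Fill it with $j$ disks of a common radius in $[20,21]$, so that consecutive disks are at distance exactly $2$. This can be done for any integer $j$ with $42j\le L-2\le44j$, and this range contains integers of both parities. We can thus ensure that the number $n_e$ of disks in the chain of each edge $e$ is odd.

Call two disks \emph{linked} if they are consecutive in a chain or are end disks at the same vertex. We claim that any two disks which are not linked have distance at least $2\beta$. Note that $2\beta<15$, and let $q,q'\le21$ be the radii of the two disks.
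\begin{itemize}
\item If the centers lie on one segment, another disk lies between them, and the distance is at least $2(\gamma-1)+4=2\beta$.
\item If the centers lie on segments with no common endpoint, the distance is at least $2000-42$.
\item Suppose the segments meet at a bend, and neither center is that bend. The centers are at distances $t\ge22+q$ and $t'\ge22+q'$ from the bend, and at least $(t+t')/\sqrt2$ from each other. Both $t/\sqrt2-q$ and $t'/\sqrt2-q'$ exceed $9$, so the distance exceeds $18$.
\item Suppose the segments meet at a vertex, with the centers at distances $t$ and $t'$ from it. The centers are $\sqrt{t^2+tt'+t'^2}\ge\frac{\sqrt3}{2}(t+t')$ apart. The quantity $\frac{\sqrt3}{2}t-q$ is $0$ for an end disk, exceeds $13$ for a buffer disk, and exceeds $20$ for any later disk, as then $t\ge27+q$. So only an end disk and a buffer disk remain to be checked. The squared distance of their centers is
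\[
R^2+R(2R+\gamma)+(2R+\gamma)^2=7R^2+5R\gamma+\gamma^2=(R+3\gamma)^2,
\]
so the disks are at distance $(R+3\gamma)-(R-1)-(\gamma-1)=2\beta$.
\end{itemize}

We allow $\kappa=k+\sum_{e\in E}(n_e-1)/2$ centers. If $G$ has a vertex cover of size at most $k$, put a center at each of its vertices. This $1$-covers an end disk of every chain. The other $n_e-1$ disks of the chain are $1$-covered in consecutive pairs, and so $\ropt\le1$.

Conversely, suppose $\kappa$ centers have radius $r<\beta$. The disks $r$-covered by one center are pairwise linked. Hence they are either two or three end disks at one vertex, or at most two disks of one chain. Let $Z$ be the set of vertices having a center of the first kind, and let $E_0$ be the set of edges with no endpoint in $Z$. The chain of $e$ needs at least $\lceil(n_e-2)/2\rceil=(n_e-1)/2$ centers of the second kind, and at least $(n_e+1)/2$ if $e\in E_0$. Therefore $|Z|+|E_0|\le k$, and adding one endpoint of each edge of $E_0$ to $Z$ gives a vertex cover of size at most $k$.

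Finally, for a small constant $\eps>0$, replace each disk by a disk with rational center and radius which lies in its interior and is within Hausdorff distance $\eps$ of it. The disks are now disjoint, and $\ropt$ does not decrease and grows by at most $\eps$. It is thus $\mathsf{NP}$-hard to distinguish $\ropt\le1+\eps$ from $\ropt\ge\beta$. Choosing $\eps$ with $\alpha(1+\eps)<\beta$ finishes the proof.
\end{proof}

\section{Improved Radius Approximation for Disks and Balls}\label{sec:approx}

In this section we prove our main result, working in $\RR^d$ throughout. The following notions depend on a target factor $\alpha\ge4$ and a query radius $r>0$.

\begin{definition}\label{def:rel}
Let $C,D\in\cbs$ be distinct.
\begin{itemize}
\item $C$ is \emph{small} if $\rho_C\le(\alpha-2)r$, and \emph{large} otherwise.
\item $C$ and $D$ are \emph{adjacent} if $\dist{C}{D}\le2r$.
\item $C$ \emph{absorbs} $D$ if $2\rho_C+\dist{C}{D}\le2(\alpha-1)r$.
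\end{itemize}
\end{definition}

Absorption is not symmetric in general. Its purpose is explained by the next lemma.

\begin{lemma}\label{lem:shift}
Let $C$ be large. Then $c_C$ $\alpha r$-covers every ball absorbed by $C$. Moreover, for every $D$ adjacent to $C$, there is a point $p\in C$ which $\alpha r$-covers both $D$ and every ball absorbed by $C$.
\end{lemma}

\begin{proof}
Let $x=\rho_C-(\alpha-2)r$, so that $0<x<\rho_C$. If $\dist{p}{c_C}\le x$ and $C$ absorbs $D'$, then
\[
\dist{p}{D'}\le x+\rho_C+\dist{C}{D'}=2\rho_C+\dist{C}{D'}-(\alpha-2)r\le\alpha r.
\]
Taking $p=c_C$ gives the first claim. For the second, let $p$ be the point at distance $x$ from $c_C$ on the segment from $c_C$ to $c_D$. Then $\dist{p}{D}=\rho_C-x+\dist{C}{D}\le\alpha r$.
\end{proof}

We call $\alpha$ \emph{admissible} for $\cbs$ if the following holds for every $r>0$. Whenever one point $r$-covers three large balls $C_1,C_2,C_3\in\cbs$ with $\rho_{C_1}\le\rho_{C_2}\le\rho_{C_3}$, the balls $C_1$ and $C_2$ absorb each other and both absorb $C_3$.

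\begin{lemma}\label{lem:triple}
The value $5+2\sqrt2$ is admissible for every set of disjoint balls. The value $4+2\sqrt3$ is admissible for every set of disjoint balls of equal radius.
\end{lemma}

\begin{proof}
Scale so that $r=1$, and take the covering point to be the origin. First consider any three disjoint balls within distance $1$ of the origin, with centers $x_1,x_2,x_3$ and radii $a,b,b$, where $a\le b$. Let $g>0$ be the sum of the three pairwise distances between these balls. For any $\lambda\ge1$, expanding $\|\lambda x_1+x_2+x_3\|^2\ge0$ gives
\[
\lambda\dist{x_1}{x_2}^2+\lambda\dist{x_1}{x_3}^2+\dist{x_2}{x_3}^2\le(\lambda+2)\left(\lambda\|x_1\|^2+\|x_2\|^2+\|x_3\|^2\right).
\]
The distance between two centers is the sum of the two radii plus the distance between the balls, so the left side is at least $2\lambda(a+b)^2+4b^2+4ag$. The right side is at most $(\lambda+2)(\lambda(a+1)^2+2(b+1)^2)$. Subtracting, the terms in $b^2$ cancel and we get
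\begin{equation}\label{eq:gap}
4ag\le\bigl(\lambda(a+1)+2\bigr)^2-\bigl(4\lambda(a-1)-8\bigr)b.
\end{equation}

Now let $C_1,C_2,C_3$ be as in the definition of admissibility, and set $b=\rho_{C_2}$ and $\tau=\alpha-1$.

Suppose $\alpha=5+2\sqrt2$. Shrink $C_1$ to radius $a=\alpha-2=3+2\sqrt2$, and $C_3$ to radius $b$, in each case by a homothety centered at the point of the ball closest to the origin. The balls stay within distance $1$ of the origin, and their pairwise distances do not decrease. Take $\lambda=3/\sqrt2-1>1$, for which $\lambda(a+1)=2+4\sqrt2$ and $\lambda(a-1)=4+\sqrt2$. Then \eqref{eq:gap} reads
\[
4ag\le(4+4\sqrt2)^2-(8+4\sqrt2)b=(8+4\sqrt2)(\tau-b).
\]

Suppose instead that $\alpha=4+2\sqrt3$ and the radii are equal. Take $\lambda=1$ and $a=b$, which exceeds $5$ as the balls are large. Then \eqref{eq:gap} reads
\[
4ag\le-3b^2+18b+9=3(b+2\sqrt3-3)(\tau-b).
\]

In both cases the coefficient of $\tau-b$ is positive and at most $4a$, so $0<g\le\tau-b$. Hence for $i\in\{1,2\}$ and $j\ne i$, the original balls satisfy
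\[
2\rho_{C_i}+\dist{C_i}{C_j}\le2b+g\le b+\tau\le2(\alpha-1).\qedhere
\]
\end{proof}

Next we decide which balls do the absorbing. The following lemma is purely combinatorial. It is in the spirit of Ore's observation \cite{ore62} that a graph without isolated vertices has two disjoint dominating sets, although here some elements may stay undominated, and those dominated twice must meet every triple.

\begin{lemma}\label{lem:color}
Let $V$ be a linearly ordered set of at most $n$ elements, with an irreflexive relation ``absorbs''. In $O(n^2)$ time one can partition $V$ into possibly empty sets $A_1,A_2,X,Y$ such that:
\begin{enumerate}
\item[(i)] For $i=1,2$, every element of $A_{3-i}\cup X$ is absorbed by some element of $A_i$.
\item[(ii)] If $u<v<w$, where $u$ and $v$ absorb each other and both absorb $w$, then $X$ contains at least one of $u,v,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
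We give some of the elements color $1$ or color $2$, and never change a color. An element \emph{sees} color $i$ if it is absorbed by an element of color $i$. It is \emph{settled} if it is uncolored and sees both colors. Go through the pairs $u<v$ which absorb each other, in nondecreasing order of $v$, and for each pair do the following.
\begin{enumerate}
\item[(a)] If $u$ and $v$ are both uncolored and neither sees a color, give $u$ color $1$ and $v$ color $2$.
\item[(b)] Otherwise, while one of $u,v$ is uncolored and sees exactly one color, give it the other color.
\end{enumerate}
At the end, let $A_i$ be the elements of color $i$, let $X$ be the settled elements, and let $Y$ be the rest. Updating which colors each element sees takes $O(n)$ time per colored element, so the total time is $O(n^2)$.

Under either rule, an element which receives one color ends up seeing the other. Together with the definition of $X$, this gives (i).

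For (ii), observe that an element never receives a color which it already sees. Hence a settled element stays settled, and two elements which absorb each other never have the same color. Consider the moment just after the pair $u,v$ is processed. If $u$ or $v$ is settled we are done, so assume neither is. We claim that both are colored. This is clear under rule (a). Under rule (b), once the loop has stopped, each of $u,v$ which sees a color is colored. As (a) did not apply, one of the two is therefore colored. The other sees its color, and so is colored as well. Thus $u$ and $v$ have different colors, and $w$ sees both. So far only elements $\le v$ have been colored, so $w$ is settled.
\end{proof}

Adapting the terminology of \cite{hkr21}, an \emph{$\alpha$-decider} takes a query radius $r>0$ and either \emph{accepts}, returning at most $k$ centers with radius at most $\alpha r$, or \emph{rejects}. It must accept whenever $r\ge\ropt$.

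\begin{lemma}\label{lem:decider}
If $\alpha$ is admissible for $\cbs$, then there is an $\alpha$-decider for Problem~\ref{prob:main}. Given the pairwise distances between the balls, it reaches its verdict in $O(n^{2.5})$ time, and in $O(n^2)$ time if $d$ is constant. The centers are produced in $O(dn)$ additional time.
\end{lemma}

\begin{proof}
Order $\cbs$ by nondecreasing radius, breaking ties in a fixed way. The decider has three steps.
\begin{enumerate}
\item While a small ball remains, pick the first such ball $C$, and delete $C$ and all balls adjacent to it. Let $Q$ be the set of picked balls, and let $V$ be the set of balls that remain. All balls in $V$ are large.
\item Partition $V$ into $A_1,A_2,X,Y$ using Lemma~\ref{lem:color}.
\item For $i=1,2$, let $G_i$ be the graph on $A_i\cup Y$ in which two balls are joined if they are adjacent and are not both in $A_i$. Call an edge or a single vertex of $G_i$ a \emph{piece}. Partition the vertices of $G_i$ into the minimum number $k_i$ of pieces, by taking a maximum matching together with the unmatched vertices. Accept if and only if $|Q|+\min(k_1,k_2)\le k$.
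\end{enumerate}

Suppose that the decider accepts, with $|Q|+k_i\le k$. For each $C\in Q$ place a center at $c_C$. It is within distance $\rho_C+2r\le\alpha r$ of every ball deleted along with $C$. Then place one center for each of the $k_i$ pieces. A piece contained in $Y$ can be $r$-covered by one point. Any other piece contains exactly one ball $C\in A_i$, and Lemma~\ref{lem:shift} gives a point which $\alpha r$-covers the piece and every ball absorbed by $C$. These $k_i$ centers $\alpha r$-cover $A_i\cup Y$, and by Lemma~\ref{lem:color}(i) they also $\alpha r$-cover $A_{3-i}\cup X$. So we have at most $k$ centers with radius at most $\alpha r$.

Now suppose $r\ge\ropt$, and let $S^*$ be an optimal solution. A ball of $Q$ is adjacent neither to another ball of $Q$ nor to a ball of $V$. Hence at least $|Q|$ centers of $S^*$ $r$-cover no ball of $V$, and $V$ is $r$-covered by the remaining at most $k-|Q|$ centers. Assign each ball of $V\setminus X$ to one such center which $r$-covers it. This partitions $V\setminus X$ into at most $k-|Q|$ groups. By admissibility and Lemma~\ref{lem:color}(ii), among any three balls of $V$ which are $r$-covered by one point, one lies in $X$. So each group is a single ball or an adjacent pair.

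Restrict each group to the vertex set of $G_1$ and to that of $G_2$, and count the pieces needed. If the group consists of two balls from the same set $A_i$, it needs two pieces in $G_i$ and none in $G_{3-i}$. For every other group, each of the two restrictions is either empty or a single piece. In all cases the group accounts for at most two pieces in total. Summing over the groups gives
\[
k_1+k_2\le2(k-|Q|),
\]
and so the decider accepts.

Apart from the two matchings, the verdict takes $O(n^2)$ time. A maximum matching in a graph with $m$ edges can be found in $O(m\sqrt n)$ time \cite{mv80}, which is $O(n^{2.5})$. For constant $d$ we have $m=O(n)$. Indeed, a large ball $C$ has $\rho_C>2r$, so every adjacent ball of radius at least $\rho_C$ contains a ball of radius $\rho_C$ all of whose points are within distance $4\rho_C$ of $c_C$. These balls are disjoint, so by volume there are at most $4^d$ of them. Finally, each center is computed from at most two balls in $O(d)$ time.
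\end{proof}

It remains to search for the radius. The search in \cite{hkr21} uses a set of $O(n^3)$ values containing $\ropt$, whose construction is specific to the plane. We instead search over the $O(n^2)$ values at which the verdict of the decider can change. This loses nothing in the factor, even though $\ropt$ need not be one of these values.

\begin{theorem}\label{thm:main}
For disjoint disks in the plane, Problem~\ref{prob:main} has an $O(n^2\log n)$ time $(5+2\sqrt2)$-radius-approximation. If the disks have equal radii, it has an $O(n^2\log n)$ time $(4+2\sqrt3)$-radius-approximation. The same holds for disjoint balls in $\RR^d$ for every constant $d$. If $d$ is part of the input, the same factors are achieved in $O(dn^2+n^{2.5}\log n)$ time.
\end{theorem}

\begin{proof}
Let $\alpha$ be the claimed factor, which is admissible by Lemma~\ref{lem:triple}. Compute all pairwise distances, and let $r_1<\dots<r_N$ be the distinct positive values among
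\[
\frac{\rho_C}{\alpha-2},\qquad\frac{\dist{C}{D}}{2},\qquad\frac{2\rho_C+\dist{C}{D}}{2(\alpha-1)},
\]
over all distinct $C,D\in\cbs$. The verdict of the decider of Lemma~\ref{lem:decider} depends on $r$ only through the three conditions of Definition~\ref{def:rel}, each of which says that $r$ is at least one of the displayed values. So the verdict is constant on each of the intervals
\[
(0,r_1),\quad[r_1,r_2),\quad\dots,\quad[r_{N-1},r_N),\quad[r_N,\infty).
\]
The decider rejects on the first interval, which contains values below $\ropt/\alpha$. It accepts on the last, which contains values above $\ropt$. The verdicts need not be monotone, but a binary search which maintains a rejecting interval to the left of an accepting one finds two consecutive such intervals using $O(\log n)$ calls.

Let $r_j$ be their common endpoint. The decider rejects at values arbitrarily close to $r_j$ from below, and every rejected value is less than $\ropt$, so $r_j\le\ropt$. It accepts at $r_j$, and so returns at most $k$ centers with radius at most $\alpha r_j\le\alpha\ropt$.

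Computing and sorting the values takes $O(dn^2+n^2\log n)$ time. Adding the time for $O(\log n)$ calls to the decider gives the stated bounds.
\end{proof}

We remark that neither constant in Lemma~\ref{lem:triple} can be lowered. By Descartes' circle theorem, three mutually tangent disks with radii $3+2\sqrt2$, $4+2\sqrt2$, $4+2\sqrt2$ are all tangent to a unit disk lying between them, and so are three mutually tangent disks of radius $3+2\sqrt3$. After shrinking them slightly, these triples violate admissibility for any smaller $\alpha$. Closing the gap between Theorems~\ref{thm:hard} and~\ref{thm:main} therefore needs a further idea, and we leave it open.

\end{document}
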